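\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ltot}{L_{\mathrm{tot}}}

\begin{document}

\title{Short quantum graphs whose spectra mimic the Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations in the density of the Riemann zeros are given by a sum over primes that resembles a sum over periodic orbits. Kuipers, Hummel and Richter realized this sum with uncoupled quantum graphs, whose mean density of states grows at least linearly with the cutoff $X$ on the prime powers. We construct a connected graph that reproduces every term below $X$ exactly with a mean density of order $\sqrt X$, and prove that this order is optimal among all finite graphs with energy independent scattering. The number of bonds is also asymptotically minimal. If the orbit lengths may be shifted by arbitrarily small amounts, we obtain the sharp constant as well.
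\end{abstract}

\maketitle

The Riemann zeta function $\zeta(s)$ ties the prime numbers to its non-trivial zeros $1/2\pm\rmi t_n$. Hilbert and P\'olya suggested that the $t_n$ are eigenvalues of a Hermitian operator, which would explain the Riemann hypothesis that they are real. Machine-checked proofs of the hypothesis were announced in late 2026, but they construct no such operator (see~\cite{tl} for an account), and one can still ask which quantum systems reproduce the zeros. Nothing below depends on the hypothesis. The deepest fact we use about the primes is the prime number theorem.

The main guide to such a system is the density of the zeros~\cite{bk}. Its smooth part is $\bar d(t)\simeq\frac1{2\pi}\ln\frac t{2\pi}$, and its oscillating part is the formal series
\begin{equation}\label{riemann}
d^{\mathrm{osc}}(t)=-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\cos(t\ln n),
\end{equation}
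where $\Lambda(n)=\ln p$ if $n$ is a power of a prime $p$, and $\Lambda(n)=0$ otherwise. This looks like a trace formula with orbits of length $\ln p$, except that every repetition carries a minus sign.

Variants of the Hamiltonian $xp$ account for the smooth part~\cite{bk,srl}, and a logarithmic density also occurs on infinite graphs~\cite{es}. On the side of the primes, Sierra studied arrays of mirrors in the limit of weak reflection~\cite{sierra}. Connes, Consani and Moscovici build operators from the primes below a cutoff whose low eigenvalues agree numerically with the zeros~\cite{ccm}. These operators are not graphs with prescribed orbits.

The closest work is that of Kuipers, Hummel and Richter~\cite{khr}, who obtained~\eqref{riemann} exactly, sign included, from an infinite set of uncoupled \emph{butterfly} graphs. The drawback is the mean density $\Ltot/\pi$, where $\Ltot$ is the total length of the graphs. Each prime needs its own butterfly, so matching the terms with $n<X$ costs
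\begin{equation}\label{butterfly}
\Ltot\ge\sum_{p<X}\ln p\sim X .
\end{equation}
They proposed reducing this divergence by connecting the graphs, so that one bond serves many orbits. To our knowledge, neither a shorter construction nor a lower bound has been given since.

Here we determine how far the divergence can be reduced. Let $\mathcal L(X)$ be the infimum of $\Ltot$ over all finite graphs with energy independent scattering that reproduce~\eqref{riemann} exactly for all orbit lengths below $\ln X$. We prove that, as $X\to\infty$,
\begin{equation}\label{main}
\big(\tfrac12-o(1)\big)\sqrt X\le\mathcal L(X)\le\big(3+o(1)\big)\sqrt X .
\end{equation}
The upper bound comes from an explicit connected graph. It has $\pi(X)+O(\sqrt X)$ bonds, where $\pi(X)$ counts the primes, and no graph can have fewer than $\pi(X)-1$. If the orbit lengths need only be correct to an arbitrarily small tolerance, the constant $1/2$ is attained.

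\textit{Quantum graphs}.---A graph has $B$ directed bonds of lengths $L_e>0$ and a unitary $B\times B$ scattering matrix $S$ that does not depend on the wavenumber $k$. An undirected bond counts as two directed ones, so $\Ltot=\frac12\sum_eL_e$ as in~\cite{khr}, and the usual Neumann graphs are included. The wavenumbers $k_\nu$ are the zeros, counted with multiplicity, of
\begin{equation}
Z(k)=\det\big[1-S\,\mathrm{diag}(\rme^{\rmi kL_e})\big].
\end{equation}
They are real and obey the exact trace formula~\cite{ks,gs}
\begin{equation}\label{trace}
\sum_\nu\delta(k-k_\nu)=\frac{\Ltot}\pi+\frac1\pi\,\mathrm{Re}\sum_{\ell>0}w(\ell)\,\rme^{\rmi k\ell},
\end{equation}
valid for test functions whose Fourier transform is smooth and compactly supported. The weight of a length $\ell$ is $w(\ell)=\sum_{mL_\gamma=\ell}L_\gamma A_\gamma^m$. Here $\gamma$ runs over the primitive periodic orbits, $L_\gamma$ is the length of $\gamma$, and $A_\gamma$ is the product of the scattering amplitudes along it. The same weights appear in
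\begin{equation}\label{logZ}
\ln Z(k)=-\sum_{\ell>0}\frac{w(\ell)}{\ell}\,\rme^{\rmi k\ell},\qquad \mathrm{Im}\,k>0 .
\end{equation}

Put $T=\ln X$. We say that a graph \emph{mimics the zeros below $X$} if
\begin{equation}\label{mimic}
w(\ln n)=-\frac{\Lambda(n)}{\sqrt n}\qquad(2\le n<X)
\end{equation}
and $w(\ell)=0$ for every other $\ell<T$. Write $\equiv$ when two formal series have the same coefficient of $\rme^{\rmi k\ell}$ for all $\ell<T$. By~\eqref{logZ} and the Euler product, the condition is
\begin{equation}\label{Zzeta}
Z(k)\equiv\sum_{n\ge1}n^{-1/2+\rmi k}.
\end{equation}

For such a graph, every $\ln p$ with $p<X$ is a sum of bond lengths. These logarithms are linearly independent over the rationals, so
\begin{equation}\label{rank}
B\ge\pi(X)-1 .
\end{equation}
A graph of length $O(\sqrt X)$ must therefore consist mostly of very short bonds.

\textit{Quantum graphs and the length problem}.---Consider first the primes $11$ and $13$, with $X=121$. Send a wave along a bond of length $\ln11$ and return part of it to the start. Let the rest continue along a bond of length $\ln(13/11)$ before part of it is returned too. This gives orbits of length $\ln11$ and $\ln13$ for the price of $\ln13$, and all their combinations lie at or beyond the cutoff. Bonds with such ratio lengths were already suggested in~\cite{khr}.

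The difficulty is unitarity. Each branching has spare channels, and these must be closed up without creating new short orbits. Closing each with its own bond of length $T$ would again cost about $T\pi(X)\sim X$. We avoid this by arranging the primes in an array and passing one closed path through all the spare channels.

The construction takes as input $R$ finite sums
\begin{equation}\label{F}
F_r(k)=\sum_{j=1}^{C_r}c_{rj}\,n_{rj}^{\rmi k},\qquad c_{rj}>0,\qquad\sum_jc_{rj}<1,
\end{equation}
with $1<n_{r1}<\dots<n_{rC_r}<X$. It produces a graph, which we call a \emph{loom}, with
\begin{equation}\label{product}
Z(k)\equiv\prod_{r=1}^R\big[1+F_r(k)\big].
\end{equation}

For each term of $F_r$ take two junctions $D_{rj}$ and $E_{rj}$, placed in row $r$ and column $j$:
\begin{equation}\label{picture}
\begin{array}{ccccccc}
\downarrow&&\downarrow&&&&\downarrow\\
D_{r1}&\to&D_{r2}&\to&\cdots&\to&D_{rC_r}\\
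\downarrow&&\downarrow&&&&\downarrow\\
E_{r1}&\to&E_{r2}&\to&\cdots&\to&E_{rC_r}\\
\downarrow&&\downarrow&&&&\downarrow
\end{array}
\end{equation}
The horizontal links belong to a closed path through the row, its \emph{thread}. The thread has the following links and lengths:
\begin{equation}\label{thread}
\begin{array}{lll}
D_{r,j-1}\to D_{rj}:\;&\ln(n_{rj}/n_{r,j-1}),&\\
D_{rC_r}\to E_{r1}:&T&\text{(return bond)},\\
E_{r,j-1}\to E_{rj}:&0,&\\
E_{rC_r}\to D_{r1}:&\ln n_{r1}&\text{(closing bond)}.
\end{array}
\end{equation}

The vertical links belong to a single closed path through all the junctions, the \emph{bus}. It runs down column $j$ in the order $D_{1j},E_{1j},D_{2j},E_{2j},\dots$, skipping rows with $C_r<j$, along links of length zero. Let $C=\max_rC_r$. For $j<C$ the bus passes from the end of column $j$ to the start of column $j+1$ along a \emph{turn} of length
\begin{equation}\label{turn}
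\delta_j=\max_{r:\,C_r>j}\ln\frac X{n_{r1}} .
\end{equation}
A last bond of length $T$ leads from the end of column $C$ to the start of column $1$. We order the junctions as the bus meets them, beginning with column $1$.

Each junction has one input and one output on its thread, and one of each on the bus. In the basis (thread, bus) it scatters by a rotation
\begin{equation}\label{rotation}
\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix},\qquad0<\vartheta<\frac\pi2,
\end{equation}
with the angles at $D_{rj}$ and $E_{rj}$ fixed by
\begin{equation}\label{angles}
\begin{aligned}
\sin^2\vartheta^D_{rj}&=\frac{c_{rj}}{1-\sum_{l<j}c_{rl}},\\
\sin^2\vartheta^E_{rj}&=\frac{c_{rj}}{1-\sum_{l>j}c_{rl}} .
\end{aligned}
\end{equation}
Both values lie in $(0,1)$ by~\eqref{F}. Tapped delay lines built from rotations are familiar from filter design~\cite{vaid}, and closing spare channels with a long delay is the idea behind finite unitary dilations~\cite{egervary}. The saving here comes from sharing the bus among the rows and from the short turns~\eqref{turn}.

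The links of length zero are only a convenience. They all point forward in our ordering, so they form no cycle. Applying the rotations in that order maps the amplitudes arriving along the bonds of positive length to the amplitudes leaving along them. This defines a real orthogonal matrix $S$ at a single vertex. Its entries are sums over paths of length zero, so the weights $w(\ell)$ are those of the array. Counting the bonds of positive length gives
\begin{equation}\label{cost}
\begin{aligned}
2\Ltot&\le(2R+1)T+\sum_{j<C}\delta_j,\\
B&=\sum_rC_r+R+C .
\end{aligned}
\end{equation}

To prove~\eqref{product}, take any periodic orbit shorter than $T$. It cannot use a return bond or the last bond of the bus. Among the remaining links, only the closing bonds can lower the column index.

Suppose the orbit uses the turn from column $j$ to column $j+1$. To get back to column $j$ it must use a closing bond. The first one it meets starts in a column $C_r>j$, so the orbit has length at least
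\begin{equation}
\delta_j+\ln n_{r1}\ge T,
\end{equation}
a contradiction. Hence the orbit uses no turn.

Without the turns, no remaining link lowers the row index, so the orbit stays in one row $r$. It is then a cyclic sequence of passages
\begin{equation}
D_{r1}\to\cdots\to D_{rj}\to E_{rj}\to\cdots\to E_{rC_r}\to D_{r1}.
\end{equation}
Such a passage has length $\ln n_{rj}$. The products of cosines telescope by~\eqref{angles}, and its amplitude is
\begin{multline}
\Big(\sin\vartheta^D_{rj}\prod_{l<j}\cos\vartheta^D_{rl}\Big)
\Big(-\sin\vartheta^E_{rj}\prod_{l>j}\cos\vartheta^E_{rl}\Big)\\
=\sqrt{c_{rj}}\,\big(-\sqrt{c_{rj}}\big)=-c_{rj}.
\end{multline}
Cyclic sequences of $m$ passages thus contribute $-(-F_r)^m/m$ to~\eqref{logZ}. Summing over $m$ and $r$ gives $\ln Z\equiv\sum_r\ln(1+F_r)$, which is~\eqref{product}.

It remains to choose the $F_r$. The identity $(1-x)^{-1}=\prod_{l\ge0}(1+x^{2^l})$ turns the Euler product into
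\begin{equation}\label{euler}
\sum_{n\ge1}n^{-1/2+\rmi k}\equiv\prod_{q<X}\big(1+q^{-1/2+\rmi k}\big),
\end{equation}
where $q$ runs over the numbers $p^{2^l}$. The use of these lengths to repair the sign of the even repetitions is due to Srednicki~\cite{srednicki}. Only $O(\sqrt x)$ of the $q<x$ are not prime, and the prime number theorem gives
\begin{equation}\label{mass}
\sum_{q<X}q^{-1/2}=\big(2+o(1)\big)\frac{\sqrt X}T .
\end{equation}

We divide the $q<X$ into blocks. For each block, $1+F_r$ is the corresponding part of the product~\eqref{euler}, with the terms $n\ge X$ dropped. Then~\eqref{product} is the required condition~\eqref{Zzeta}. For large $X$ we use three kinds of block.

(a) Each $q<X^{1/3}$ forms a block by itself. There are at most $X^{1/3}$ such blocks.

(b) The $q$ in $[X^{1/3},X^{1/2})$ form blocks of $\lfloor T\rfloor$ elements, the last possibly smaller. Products of three elements are dropped, so $C_r\le T^2$ and $\sum_jc_{rj}\le T^2X^{-1/6}<1$. There are $O(\sqrt X/T^2)$ such blocks.

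(c) The range $[X^{1/2},X)$ is cut into at most $T^2$ windows, in each of which $\ln q$ varies by at most $1/T$. Within a window we collect consecutive $q$ for as long as $\sum q^{-1/2}<1$, and then start a new block. Products of two elements are dropped, so~\eqref{F} holds. Every block except the last in its window has $\sum q^{-1/2}\ge1-X^{-1/4}$.

By~\eqref{mass}, the total number of rows is
\begin{equation}\label{rows}
R\le\big(2+o(1)\big)\frac{\sqrt X}T .
\end{equation}

To bound the turns, note that a row of kind (c) has $C_r\,n_{rC_r}^{-1/2}<1$. Hence $C_r<\sqrt X$ and $n_{r1}>\rme^{-1/T}C_r^2$. For $j\ge T^2$ only these rows enter~\eqref{turn}, so $\delta_j\le\ln(X/j^2)+1/T$. For smaller $j$ we use $\delta_j\le T$. Therefore
\begin{align}
\sum_{j<C}\delta_j&\le T^3+\frac{\sqrt X}T+\int_0^{\sqrt X}\ln\frac X{x^2}\,\rmd x\nonumber\\
&=\big(2+o(1)\big)\sqrt X .\label{turns}
\end{align}
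Inserting~\eqref{rows} and~\eqref{turns} into~\eqref{cost} gives $2\Ltot\le(6+o(1))\sqrt X$, the upper bound in~\eqref{main}.

The rows of kinds (a) and (c) have one term for each $q$, and those of kind (b) have $O(\sqrt X)$ terms altogether. Thus~\eqref{cost} also gives $B=\pi(X)+O(\sqrt X)$, which matches~\eqref{rank} to leading order.

\textit{Quantum graphs and positivity}.---The lower bound expresses the fact that a density of states cannot be negative. Let $f$ be real, smooth and compactly supported in $(0,T)$, with $\hat f(k)=\int f(x)\rme^{\rmi kx}\rmd x$. Testing~\eqref{trace} against $|\hat f|^2$ gives
\begin{multline}\label{positivity}
0\le\sum_\nu|\hat f(k_\nu)|^2=2\Ltot\|f\|_2^2\\
+2\sum_{\ell<T}\mathrm{Re}\,w(\ell)\int f(x)f(x+\ell)\,\rmd x .
\end{multline}
For a graph that mimics the zeros below $X$, the last term is $-\langle f,Pf\rangle$, where
\begin{equation}\label{P}
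(Pf)(x)=\sum_{n<X}\frac{\Lambda(n)}{\sqrt n}\big[f(x+\ln n)+f(x-\ln n)\big]
\end{equation}
acts on $L^2(0,T)$ and functions are extended by zero. This is the prime part of Weil's quadratic form on an interval~\cite{weil,ccm}, and~\eqref{positivity} is the analogue for graphs of his positivity condition.

The operator $P$ is bounded and our test functions are dense. Every such graph therefore satisfies
\begin{equation}\label{lower}
\Ltot\ge\frac{\mu(X)}2,\qquad\mu(X)=\sup_{f\ne0}\frac{\langle f,Pf\rangle}{\|f\|_2^2}.
\end{equation}
Appendix~A shows that $\mu(X)=(1+o(1))\sqrt X$, which completes the proof of~\eqref{main}.

The bound~\eqref{lower} becomes sharp if we allow a tolerance on the orbit lengths. Let $\mathcal L_\eta(X)$ be the infimum of $\Ltot$ when each weight in~\eqref{mimic} may be divided, in non-negative proportions, among lengths within $\eta$ of $\ln n$. Appendix~B shows that for every $X>2$,
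\begin{equation}\label{sharp}
\frac{\mu(X)}2\le\lim_{\eta\to0}\mathcal L_\eta(X)\le\frac{\mu(X)}2+20\ln X .
\end{equation}
In this version of the problem the least total length is therefore $(\frac12+o(1))\sqrt X$.

\textit{Quantum graphs and the Riemann zeros}.---Smooth the spectrum of a loom with a kernel whose Fourier transform is smooth and compactly supported in $(-T,T)$, and subtract the mean. The result is exactly the smoothed prime sum~\eqref{riemann}. The loom thus picks out the zeros just as the butterflies do, on a background smaller by a factor of order $\sqrt X$. Since $S$ is real, its spectrum also shares their symmetry under $k\to-k$.

The lower bound shows that the divergence of the mean part in~\cite{khr} cannot be removed. However the bonds are connected, finite graphs with constant scattering matrices that match more and more primes must have mean densities growing at least like $\sqrt X$.

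One can instead fix the mean part to be that of the zeros at a large height $t$, so that $\Ltot=\frac12\ln(t/2\pi)$, and ask how many primes can be matched. By~\eqref{butterfly}, the butterflies stop at $X=O(\ln t)$. A loom reaches $X=(\frac1{36}-o(1))\ln^2t$, with any spare length added to a return bond. No graph goes beyond $X=(1+o(1))\ln^2t$.

The closed loom depends on $X$, and its wavenumbers are not the zeros themselves. Appendix~C gives a version with leads that matches all orbit lengths at once. We have not determined the best constant in~\eqref{main}, where a factor of six remains between the bounds. By~\eqref{sharp}, any improvement of the constant $1/2$ would have to use the exact values of the orbit lengths.

\section*{Appendix A: The size of the prime operator}

We use the standard Schur test. Let $g$ be bounded above and below by positive constants on $(0,T)$. Then
\begin{equation}\label{schur}
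\inf\frac{Pg}g\le\mu(X)\le\sup\frac{Pg}g .
\end{equation}
The first inequality follows by taking $f=g$. For the second, apply
\begin{equation}
2f(x)f(x')\le f(x)^2\frac{g(x')}{g(x)}+f(x')^2\frac{g(x)}{g(x')}
\end{equation}
with $x'=x+\ln n$ to each term of $\langle f,Pf\rangle$. This gives $\langle f,Pf\rangle\le\int f^2\,Pg/g$.

The pole of $\zeta$ at $s=1$ suggests the choice $g=\sqrt y+\sqrt z$, where $y=\rme^x$ and $z=X/y$. Write $\psi(y)=\sum_{n<y}\Lambda(n)$ and $\psi_1(y)=\sum_{n<y}\Lambda(n)/n$. Then~\eqref{P} gives
\begin{equation}
Pg=\sqrt y\,\big[\psi(z)+\psi_1(y)\big]+\sqrt z\,\big[\psi(y)+\psi_1(z)\big].
\end{equation}
We have $\psi_1(y),\psi_1(z)=O(T)$, and $z\sqrt y+y\sqrt z=\sqrt X\,g$. Since $\sqrt{y/z}=y/\sqrt X$, it follows that
\begin{equation}
\frac{Pg}g=\sqrt X+\frac{\psi(y)-y}{1+y/\sqrt X}+\frac{\psi(z)-z}{1+z/\sqrt X}+O(T).
\end{equation}
For each $\epsilon>0$ the prime number theorem provides a constant $K_\epsilon$ with $|\psi(y)-y|\le\epsilon y+K_\epsilon$ for all $y\ge1$. Each fraction is thus at most $\epsilon\sqrt X+K_\epsilon$ in modulus, uniformly in $x$. Now~\eqref{schur} gives $\mu(X)=(1+o(1))\sqrt X$.

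\section*{Appendix B: Graphs with a single bond length}

For fixed $f$, the integral in~\eqref{positivity} is continuous in $\ell$. Letting $\eta\to0$ and then taking the supremum over $f$ proves the first inequality in~\eqref{sharp}. The limit exists because $\mathcal L_\eta$ is monotone in $\eta$.

For the second inequality, put $h=T/(M+1)$. Take the integer $M$ so large that $h<\min(\eta,\ln2)$ and $h\le T-\ln n$ for all integers $n<X$. Divide each weight between the neighboring multiples of $h$ by setting
\begin{equation}
a_j=\sum_{n<X}\frac{\Lambda(n)}{\sqrt n}\max\Big(0,\,1-\Big|\frac{\ln n}h-j\Big|\Big).
\end{equation}
These numbers vanish unless $1\le j\le M$.

If $f$ takes the constant values $f_0,\dots,f_M$ on consecutive intervals of length $h$, then
\begin{equation}
\langle f,Pf\rangle=2h\sum_{j=1}^Ma_j\sum_lf_lf_{l+j}\le\mu h\sum_lf_l^2 .
\end{equation}
The symmetric Toeplitz matrix with first row $(\mu,-a_1,\dots,-a_M)$ is therefore positive semidefinite. By the Carath\'eodory--Toeplitz theorem~\cite{toeplitz}, every such matrix is the moment matrix of a positive measure on the circle. After dividing by $h$ and adding a uniform measure, we obtain a positive measure $\sigma$ of integer mass $N=\lceil\mu/h\rceil$ with
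\begin{equation}
\int\rme^{\rmi j\theta}\,\rmd\sigma(\theta)=-\frac{a_j}h\qquad(1\le j\le M).
\end{equation}

We show below that there are $N+40M$ angles $\theta_l$ whose sums $\sum_l\rme^{\rmi j\theta_l}$ take these same values. A graph with that many loops of length $h$ and $S=\mathrm{diag}(\rme^{\rmi\theta_l})$ then has $w(jh)=-a_j$ for all $0<jh<T$. Its length satisfies $2\Ltot=h(N+40M)\le\mu+40T$, which proves~\eqref{sharp}.

\textit{Choosing the angles}.---We begin by dividing the cumulative distribution evenly, as in the approximate solution in Appendix~C of~\cite{khr}. We then remove the error with the degree argument of Bondarenko, Radchenko and Viazovska~\cite{brv}. See~\cite{gp} for related quadrature results on the circle.

Let $\mathcal V$ be the space of real trigonometric polynomials of degree at most $M$ and mean zero, and let $\|\cdot\|_1$ be the $L^1$ norm on $[0,2\pi)$. For $1\le l\le N$, let $\alpha_l$ be the first angle at which the cumulative distribution of $\sigma$ reaches $l-\frac12$. The counting function of the $\alpha_l$ differs from that distribution by at most $\frac12$. Integration by parts gives
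\begin{equation}\label{quantile}
\Big|\sum_l\phi(\alpha_l)-\int\phi\,\rmd\sigma\Big|\le\tfrac12\|\phi'\|_1\qquad(\phi\in\mathcal V).
\end{equation}

Next take the $40M$ points $x_l=l\Delta$, with $\Delta=\pi/(20M)$. They satisfy $\sum_l\phi(x_l)=0$ for all $\phi\in\mathcal V$. With $\epsilon=10^{-3}$, move them to
\begin{equation}
\beta_l(\phi)=x_l+\Delta\,\frac{\phi'(x_l)}{\max(|\phi'(x_l)|,\epsilon)},
\end{equation}
which depends continuously on $\phi$. The fundamental theorem of calculus gives
\begin{align}
\phi(\beta_l)-\phi(x_l)&\ge\Delta\big(|\phi'(x_l)|-\epsilon\big)-\Delta\int_{x_l-\Delta}^{x_l+\Delta}|\phi''|,\nonumber\\
\Delta|\phi'(x_l)|&\ge\int_{x_l}^{x_l+\Delta}\big(|\phi'|-\Delta|\phi''|\big).
\end{align}
Sum over $l$ and use Bernstein's inequality $\|\phi''\|_1\le M\|\phi'\|_1$. When $\|\phi'\|_1=1$, this yields
\begin{equation}\label{gain}
\sum_l\phi(\beta_l)\ge1-2\pi\epsilon-\frac{3\pi}{20}>\frac12 .
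\end{equation}

Fix an inner product on $\mathcal V$, and define a continuous vector field $V$ by requiring
\begin{equation}
\langle V(\phi),\chi\rangle=\sum_l\chi(\alpha_l)+\sum_l\chi\big(\beta_l(\phi)\big)-\int\chi\,\rmd\sigma
\end{equation}
for all $\chi\in\mathcal V$. By~\eqref{quantile} and~\eqref{gain}, $\langle V(\phi),\phi\rangle>0$ on the boundary of the convex body $\|\phi'\|_1\le1$. The straight homotopy from $V$ to the identity has no zero on that boundary, so $V$ has Brouwer degree one and vanishes at some $\phi_*$. The $\alpha_l$ and the $\beta_l(\phi_*)$ are the required angles.

\section*{Appendix C: Removing the cutoff}

If semi-infinite leads are allowed, one fixed system matches all of~\eqref{riemann}. Divide all the $q$ into consecutive blocks, each as long as possible subject to $\prod(1+q^{-1/2})<2$. Let $1+F_r$ be the full product of the factors $1+q^{-1/2+\rmi k}$ over a block, so that $\sum_jc_{rj}<1$.

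Build each row as in~\eqref{picture}, but omit the return bond and keep only the links $D_{rj}\to E_{rj}$ of the bus. Attach leads to the ports left free. Every periodic orbit is now a sequence of passages in one row. The orbit sum is therefore $\sum_r\ln(1+F_r)$ for all lengths, and it reproduces every term of~\eqref{riemann}.

A block followed by a number $q\ge9$ has $\sum q^{-1/2}\ge\ln2-\frac13$, since otherwise it could be extended. By~\eqref{mass}, only $O(\sqrt X/\ln X)$ blocks begin below $X$. In each row, the bonds that lie on orbits shorter than $\ln X$ have total length at most $\ln X$. These orbits thus occupy a total length $O(\sqrt X)$, simultaneously for all $X$. The leads make the spectrum continuous, so this last statement concerns only the orbit sum.

\end{document}
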